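\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[$\ell_\infty$-sums and open colourings]
{$\ell_\infty$-sums, operators into $\ell_\infty/c_0$ and the Open Colouring Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Banach space $\ell_\infty/c_0$ under Todorcevic's Open Colouring
Axiom (OCA). We prove that OCA excludes every isomorphic embedding of
$\ell_\infty(\ell_\infty/c_0)$ into $\ell_\infty/c_0$, so that $\ell_\infty/c_0$
is not isomorphic to any $\ell_\infty(X)$. Brech and Koszmider reached these
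conclusions in the Cohen model. More generally, under OCA the quotient of
$\ell_\infty$ determined by an analytic ideal on $\N$ embeds into
$\ell_\infty/c_0$ only if the ideal is generated by a single set over the finite
sets. These global results come from a local one: OCA implies that every bounded
operator on $\ell_\infty/c_0$ is given by a matrix on some infinite union of
members of any prescribed disjoint sequence of finite sets. In contrast to the
Cohen model, $\ell_\infty(c_0(\omega_2))$ does embed into $\ell_\infty/c_0$
under OCA.
\end{abstract}

\maketitle

\section{Introduction}

Under the Continuum Hypothesis (CH) the spaces $\ell_\infty/c_0$ and
$\ell_\infty(\ell_\infty/c_0)$ are isomorphic. This was shown by Drewnowski and
Roberts \cite{drewnowski}, who deduced that CH makes $\ell_\infty/c_0$ primary.
Brech and Koszmider \cite{sums} proved that in the Cohen model
$\ell_\infty(c_0(\omega_2))$ does not embed into $\ell_\infty/c_0$. Hence in that
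model $\ell_\infty/c_0$ does not contain its $\ell_\infty$-sum, and it is
isomorphic neither to a space $\ell_\infty(X)$ nor to
$\ell_\infty(\ell_\infty/c_0)/c_0(\ell_\infty/c_0)$. They raised the problem of
obtaining such statements axiomatically. Dow \cite{dow} then proved that the
Proper Forcing Axiom (PFA) excludes embeddings of one special kind. Namely, if
$\ell_\infty(\ell_\infty/c_0)$ is represented as $C(K)$, where $K$ is the closure
of a noncompact cozero subset of $\N^*=\beta\N\setminus\N$, then there is no
bounded linear extension operator from $C(K)$ into $C(\N^*)$.

Here we exclude all embeddings, for a much larger class of spaces, using only
the Open Colouring Axiom (OCA). This axiom follows from PFA and is consistent
relative to ZFC \cite{partition}. For an infinite $L\subseteq\N$ let $X_m(L)$
consist of all $(x_i)\in\ell_\infty(\ell_\infty/c_0)$ such that every $x_i$ has a
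representative supported in $L$ and $x_i=0$ for $i<m$. For an ideal $\I$ on $\N$
let $c_{0,\I}$ consist of all $f\in\ell_\infty$ such that
$\{n:|f(n)|>\varepsilon\}\in\I$ for every $\varepsilon>0$. We show that OCA
implies the following:
\begin{enumerate}[(a)]
\item for every operator $T:\ell_\infty(\ell_\infty/c_0)\to\ell_\infty/c_0$ there
is an infinite $L\subseteq\N$ such that $\lim_m\|T|X_m(L)\|=0$,
\item no subspace of $\ell_\infty/c_0$ is isomorphic to
$\ell_\infty(\ell_\infty/c_0)$,
\item no space of the form $\ell_\infty(X)$ is isomorphic to $\ell_\infty/c_0$,
\item no operator from $\ell_\infty(\ell_\infty/c_0)/c_0(\ell_\infty/c_0)$ into
$\ell_\infty/c_0$ is injective,
\item if the $\ell_\infty$-sum of a sequence of Banach spaces embeds into
$\ell_\infty/c_0$, then only finitely many summands contain an isomorphic copy of
$\ell_\infty/c_0$,
\item if $\I$ is a proper analytic ideal containing the finite sets, then
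$\ell_\infty/c_{0,\I}$ embeds isomorphically into $\ell_\infty/c_0$ if and only if
$\I=\{A:A\cap D\text{ is finite}\}$ for some infinite $D\subseteq\N$.
\end{enumerate}

Statements (b)--(d) are quick consequences of (a). For (b), note that every
$X_m(L)$ is nonzero. Statement (c) follows from (b), since $\ell_\infty(X)$ is
isometric to its own $\ell_\infty$-sum. For (d), suppose that the operator $T$ in
(a) vanishes on $c_0(\ell_\infty/c_0)$. Modulo this subspace, the constant
sequence with value $[1_L]$ is nonzero and is equal, for every $m$, to a norm one
element of $X_m(L)$. So $T$ vanishes on it. It remains to prove (a), (e) and (f).

Note that (b) is also the instance of (f) given by the ideal of subsets of
$\N\times\N$ with finite vertical sections. Other instances concern
$\ell_\infty(\ell_\infty)/c_0(\ell_\infty)$ and the quotients determined by the
density zero ideal and the summable ideal. As far as we know, even the
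consistency of (f) is new. Its counterpart for embeddings of Boolean algebras
belongs to the theory developed by Farah \cite{farah} under OCA and Martin's
axiom (MA).

Another consequence of (b) is that under OCA, and so under PFA, $\ell_\infty/c_0$
is not isomorphically universal for Banach spaces of density $\cc$. The failure of
universality was obtained earlier in particular forcing extensions
\cite{universal, sums} and from hypotheses on $\sigma$-fields generated by
rectangles \cite{krupski, stevo}.

All of (a)--(f) rest on Theorem \ref{lifting}, which represents an arbitrary
operator on $\ell_\infty/c_0$ locally by a matrix. Such representations were
studied by Koszmider and Rodr\'\i guez-Porras \cite{automorphisms}. They proved
under OCA+MA that automorphisms without what they call fountains, or without
funnels, are somewhere trivial. They asked whether consistently all isomorphic
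embeddings, or at least all automorphisms, are somewhere trivial (Problems 7.2
and 7.4 there). Corollary \ref{trivial} shows that OCA gives positive answers.

The statement about $\ell_\infty(c_0(\omega_2))$ from \cite{sums} cannot be added
to our list. By Theorem \ref{positive}, this space embeds isometrically into
$\ell_\infty/c_0$ under OCA. Thus (b) holds under OCA for a different reason than
in the Cohen model. We do not decide whether $\ell_\infty/c_0$ is primary
under OCA.

Section 2 contains the part of the proof of Theorem \ref{lifting} which takes
place in ZFC. In Section 3 we apply OCA and derive (a), (e) and (f). The
colouring used there is adapted from Veli\v ckovi\'c \cite{velickovic}, and the
plan of passing from approximate continuous liftings to algebraic ones by a
stability theorem comes from \cite{farah}. These Boolean arguments depend on the
preservation of intersections. We replace it by the observation that a measure
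which almost attains its norm on a set is small outside that set. This controls
an operator only where it almost attains its norm, but that is enough to lower
the norm by subtracting a matrix, and the procedure can be repeated. Section 4
deals with $\ell_\infty(c_0(\omega_2))$.

We close the introduction with notation. Banach spaces are real, operators are
linear and bounded, and $n=\{0,\dots,n-1\}$. The relations $\subseteq^*$ and $=^*$
are inclusion and equality modulo finite sets, and $\wp(A)$ has the product
topology. We write $[f]$ for the class of $f\in\ell_\infty$ in
$\ell_\infty/c_0\equiv C(\N^*)$, and $E^*$ for the clopen subset of $\N^*$
determined by $E\subseteq\N$. A set $x\subseteq\N$ used as an argument of an
operator or a functional stands for its characteristic function $1_x$. So each
$\lambda\in\ell_\infty^*$ is a finitely additive measure on $\wp(\N)$, with
variation
$$|\lambda|(A)=\sup\{\lambda(v)-\lambda(w):v,w\subseteq A\}
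=\|\lambda|\ell_\infty(A)\|.$$
For $T:\ell_\infty\to\ell_\infty/c_0$ and $u\in\N^*$ put $T_u(f)=T(f)(u)$ and
$$\|T\|_A=\|T|\ell_\infty(A)\|=\sup_{u\in\N^*}|T_u|(A).$$

A \emph{matrix} is a bounded sequence $M=(\nu_k)_{k\in\N}$ in $\ell_1$, whose terms
are called rows. We regard it as the operator $M:\ell_\infty\to\ell_\infty/c_0$
given by $M(f)=[(\nu_k(f))_k]$. It is \emph{locally finite} if each row has finite
support and each $n$ belongs to the supports of only finitely many rows. In this
case $M$ vanishes on $c_0$ and
\begin{equation}\label{norm}
\|M\|_A=\limsup_k|\nu_k|(A),
\end{equation}
because every subsequence of the rows has a disjointly supported subsequence. The
inequality $\leq$ in (\ref{norm}) holds for all matrices.

\section{Facts on approximating operators by matrices}

Fix $\eta=10^{-4}$ and a sequence $(s_n)$ of pairwise disjoint nonempty finite
subsets of $\N$. A \emph{block set} is a union of infinitely many of the $s_n$.

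\begin{lemma}\label{exact}
Suppose that $T:\ell_\infty\to\ell_\infty/c_0$ vanishes on $c_0$, and that for
every block set $B$ and every $\varepsilon>0$ there are a block set
$C\subseteq B$ and a matrix $M$ with $\|T-M\|_C\leq\varepsilon$. Then there are a
block set $B$ and a locally finite matrix $M$ with $\|T-M\|_B=0$.
\end{lemma}

\begin{proof}
First we check that the matrices in the hypothesis can be taken locally finite.
Let $\|T-M\|_C\leq\varepsilon$, where we may assume that the rows $\nu_k$ of $M$
are supported in $C$. Testing on the finitely many sign vectors on $C\cap n$, we
get $\limsup_k|\nu_k|([0,n))\leq\varepsilon$ for each $n$. So there are
$n_k\to\infty$ and $m_k>n_k$ such that
$|\nu_k|(\N\setminus[n_k,m_k))\leq3\varepsilon$ for all large $k$. Restricting
$\nu_k$ to $[n_k,m_k)$ gives a locally finite $M'$ with
$\|T-M'\|_C\leq4\varepsilon$.

Now take decreasing block sets $B_i$ and locally finite $M_i=(\nu^i_k)_k$ with
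$\|T-M_i\|_{B_i}<2^{-i}$. Let $B$ be a block set with $B\subseteq^*B_i$ for all
$i$, and restrict all rows to $B$. As $T$ and $M_i$ vanish on $c_0$, we have
$\|T-M_i\|_B<2^{-i}$. By (\ref{norm}) there are $k_0<k_1<\dots$ such that for
$k\geq k_i$ the row $\nu^i_k$ vanishes on $[0,i)$ and
$\|\nu^{i+1}_k-\nu^i_k\|<2^{1-i}$. Put $\nu_k=\nu^i_k$ for $k_i\leq k<k_{i+1}$ and
$\nu_k=0$ for $k<k_0$. Then $M=(\nu_k)$ is locally finite and
$\|\nu_k-\nu_k^i\|\leq2^{2-i}$ for $k\geq k_i$. Hence
$\|T-M\|_B\leq5\cdot2^{-i}$ for every $i$.
\end{proof}

Call $g:\wp(A)\to[-1,1]^\N$ \emph{finitary} if for every $k$ there is $n$ such
that $g(x)(k)$ depends only on $x\cap n$. Given
$T:\ell_\infty\to\ell_\infty/c_0$ and an infinite $E\subseteq\N$, we say that a
family $\G$ of finitary maps on $\wp(A)$ \emph{predicts $T$ on $E$} if for
comeagre many $x\subseteq A$ there is $g\in\G$ such that
$$|T(x)-[g(x)]|\leq3\eta\quad\text{on }E^*.$$

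We will use the following theorem of Kalton and Roberts (Theorem 4.1 of
\cite{kalton}). Let $h$ be a real function on an algebra of sets which is
\emph{$\delta$-additive}, that is, $h(\emptyset)=0$ and
$|h(v\cup w)-h(v)-h(w)|\leq\delta$ for disjoint $v,w$. Then there is a finitely
additive $\nu$ such that $|h(w)-\nu(w)|\leq45\delta$ for all $w$. It is essential
that the family $\LL$ in the next lemma does not depend on $E$.

\begin{lemma}\label{linear}
Let $A\subseteq\N$ be infinite and let $\G$ be a nonempty countable family of
finitary maps on $\wp(A)$. There is a nonempty countable family $\LL$ of pairs
$(c,M)$, where $c\in\ell_\infty/c_0$ and $M$ is a matrix with $\|M\|\leq3$, with
the following property. Whenever $\G$ predicts an operator $T$ on $E$, there are
$x^\circ\subseteq A$ and a partition $(J_i)_{i\in\N}$ of $A$ into finite sets
such that for every $x\subseteq A$ which agrees with $x^\circ$ on infinitely many
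$J_i$ there is $(c,M)\in\LL$ with
\begin{equation}\label{affine}
|T(x)-M(x)-c|\leq1803\eta\quad\text{on }E^*.
\end{equation}
\end{lemma}

\begin{proof}
Given $g\in\G$, $n\in\N$ and $a\subseteq A\cap n$, consider for each $k$ the
function
$$h_k(w)=g(a\cup w)(k)-g(a)(k),\qquad w\subseteq A\setminus n.$$
It depends on finitely many coordinates. If it is $40\eta$-additive, the
Kalton--Roberts theorem gives a finitely supported
$\nu_k\in\ell_1(A\setminus n)$ with $|h_k(w)-\nu_k(w)|\leq1800\eta$ for all $w$.
Any two values of $h_k$ differ by at most $2$, so $\|\nu_k\|\leq2+3600\eta\leq3$.
For the other $k$ put $\nu_k=0$. Let $\LL$ consist of the pairs
$([g(a)],(\nu_k)_k)$ obtained from all triples $(g,n,a)$.

Suppose that $\G$ predicts $T$ on $E$. Let $P$ be the space of pairs of disjoint
subsets of $A$, identified with $3^A$. For $g_1,g_2,g_3\in\G$ and $l\in\N$ let
$K(g_1,g_2,g_3,l)$ be the closed set of all $(x,y)\in P$ such that
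$$|g_3(x\cup y)(k)-g_1(x)(k)-g_2(y)(k)|\leq10\eta
\quad\text{for all }k\in E\setminus l.$$
The maps sending $(x,y)$ to $x$, $y$ and $x\cup y$ are continuous and open, so
their preimages of comeagre sets are comeagre. Also $T(x\cup y)=T(x)+T(y)$, and
the boundaries of the countably many sets $K(g_1,g_2,g_3,l)$ are nowhere dense.
Hence there is a comeagre $P'\subseteq P$ such that for each $(x,y)\in P'$ there
are $g_1,g_2,g_3,l$ for which
\begin{itemize}
\item $|T(x)-[g_1(x)]|\leq3\eta$ on $E^*$,
\item $(x,y)$ is in the interior of $K=K(g_1,g_2,g_3,l)$.
\end{itemize}

Fix such objects. Choose $n$ such that $K$ contains every pair which agrees with
$(x,y)$ below $n$, and put $a=x\cap n$, $b=y\cap n$. For disjoint
$v,w\subseteq A\setminus n$ the pairs $(a\cup v\cup w,b)$ and $(a\cup v,b\cup w)$
belong to $K$ and have the same union. So for $k\in E\setminus l$,
$$|g_1(a\cup v\cup w)(k)-g_1(a\cup v)(k)-g_2(b\cup w)(k)+g_2(b)(k)|\leq20\eta.$$
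Comparing this with the case $v=\emptyset$, we see that the function $h_k$
associated with $(g_1,n,a)$ is $40\eta$-additive for all $k\in E\setminus l$.
Therefore the pair $(c,M)$ associated with $(g_1,n,a)$ satisfies (\ref{affine}).

By the usual description of comeagre sets (Theorem 5.2 of \cite{blass}, whose
proof applies to any finite alphabet), there are $(x^\circ,y^\circ)\in P$ and a
partition $(J_i)$ of $A$ into finite sets such that $P'$ contains every pair which
agrees with $(x^\circ,y^\circ)$ on infinitely many $J_i$. If $x$ agrees with
$x^\circ$ on infinitely many $J_i$, then $(x,y^\circ\setminus x)\in P'$, and we
are done.
\end{proof}

Say that an infinite $E\subseteq\N$ is \emph{norming for $T$ on $A$} if
$|T_u|(A)\geq1-\eta$ for all $u\in E^*$.

\begin{lemma}\label{reduction}
Let $A$ be a block set and let $T:\ell_\infty\to\ell_\infty/c_0$ satisfy
$\|T\|_A\leq1$. Suppose that a nonempty countable family $\G$ of finitary maps on
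$\wp(A)$ predicts $T$ on every set which is norming for $T$ on $A$. Then there are
a block set $C\subseteq A$ and a matrix $M$ such that
$\|T-M\|_C\leq1-\eta/16$.
\end{lemma}

\begin{proof}
Take $\LL$ from Lemma \ref{linear} and list it as $(c_j,M_j)_{j\in\N}$, each pair
appearing infinitely often.

\vskip 6pt
\noindent{\bf Claim:} \textit{There are $j\in\N$ and a block set $C\subseteq A$
such that for all $u\in\N^*$,
$$|T_u|(C)>1-\eta/2\quad\text{implies}\quad|(T-M_j)_u|(C)\leq1/2.$$}

\noindent\textit{Proof of the claim:}
Assume the contrary. Starting from $R_0=A$, we choose disjoint block sets
$C_j,R_{j+1}\subseteq R_j$ and points $u_j\in\N^*$ such that, with
$\lambda_j=(T-M_j)_{u_j}$,
\begin{equation}\label{witness}
|T_{u_j}|(C_j)>1-\eta/2,\qquad|\lambda_j|(C_j)>1/2,\qquad
|\lambda_j|(R_{j+1})<\eta.
\end{equation}
To do this, split $R_j$ into infinitely many block sets and let $C_j$ be one of
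them. The failure of the claim gives $u_j$. As $|\lambda_j|$ is finite, one of the
other pieces can serve as $R_{j+1}$.

Take $f_j$ in the unit ball of $\ell_\infty(C_j)$ with $T_{u_j}(f_j)>1-\eta/2$,
and let $f$ be the pointwise sum of the $f_j$. Since
$|T_{u_j}|(A\setminus C_j)<\eta/2$, we have $T(f)(u_j)>1-\eta$. Write $T(f)=[f']$
and put $E=\{k:f'(k)>1-\eta\}$. Then $E^*$ contains every $u_j$. Moreover
$\|f\|\leq1$ and $T(f)\geq1-\eta$ on $E^*$, so $E$ is norming for $T$ on $A$. Let
$x^\circ$ and $(J_i)$ be given for $E$ by Lemma \ref{linear}.

Next we find a union $Z$ of infinitely many $J_i$ such that every member of $\LL$
has an index $j$ with
\begin{equation}\label{good}
|\lambda_j|(C_j\cap Z)<\eta.
\end{equation}
Put $I_0=\N$. Given $i_0<\dots<i_{n-1}$ and an infinite $I_n$, choose $j$ such
that $(c_j,M_j)=(c_n,M_n)$ and $C_j$ misses the finite set
$J_{i_0}\cup\dots\cup J_{i_{n-1}}$. Then choose an infinite
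$I_{n+1}\subseteq I_n$ with $|\lambda_j|(\bigcup_{i\in I_{n+1}}J_i)<\eta$, and
$i_n\in I_{n+1}$ larger than the previous terms. The set $Z=\bigcup_nJ_{i_n}$ is
as required.

Finally we define $x_j\subseteq C_j\setminus Z$ by recursion. If (\ref{good})
fails for $j$, let $x_j=\emptyset$. Otherwise
$|\lambda_j|(C_j\setminus Z)>1/2-\eta$, so $\lambda_j$ takes two values more than
$1/2-\eta$ apart on subsets of $C_j\setminus Z$. Hence we can choose $x_j$ with
$$|\lambda_j((x^\circ\cap Z)\cup x_0\cup\dots\cup x_j)-c_j(u_j)|>1/4-\eta/2.$$
Put $x=(x^\circ\cap Z)\cup\bigcup_jx_j$. As $\bigcup_{i>j}x_i\subseteq R_{j+1}$,
it follows from (\ref{witness}) that for each $j$ satisfying (\ref{good}),
$$|(T(x)-M_j(x)-c_j)(u_j)|>1/4-3\eta/2>1803\eta.$$
Thus no member of $\LL$ satisfies (\ref{affine}), although $x$ agrees with
$x^\circ$ on $Z$. This contradiction proves the claim.

\vskip 6pt
Let $j$ and $C$ be as in the claim, and put $\delta=\eta/8$ and $M=\delta M_j$. If
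$|T_u|(C)>1-\eta/2$, then writing $T-M=(1-\delta)T+\delta(T-M_j)$ we get
$$|(T-M)_u|(C)\leq1-\delta+\delta/2=1-\eta/16.$$
For all other $u$ we have $|(T-M)_u|(C)\leq1-\eta/2+3\delta=1-\eta/8$.
\end{proof}

\section{Open colouring argument}

OCA is the following statement \cite{partition}. If $Y$ is a separable metrizable
space carrying a graph whose adjacency relation is open in $Y^2$, then either $Y$
has an uncountable subset of pairwise adjacent points, or $Y$ is a countable union
of sets containing no adjacent points. Recall also from \cite{partition} that OCA
implies $\mathfrak b>\omega_1$, that is, any $\omega_1$ functions in $\N^\N$ are
eventually dominated by a single function.

\begin{lemma}\label{colouring}
Assume OCA. Let $B$ be a block set and let $T:\ell_\infty\to\ell_\infty/c_0$
satisfy $\|T\|_B\leq1$. Then there are a block set $A\subseteq B$ and a nonempty
countable family of finitary maps on $\wp(A)$ which predicts $T$ on every set
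that is norming for $T$ on $A$.
\end{lemma}

\begin{proof}
Reindex the sets $s_n$ included in $B$ as $(s_t:t\in2^{<\N})$, and for
$\alpha\in2^\N$ put $A_\alpha=\bigcup_ns_{\alpha|n}$. For $\alpha\neq\beta$ the set
$A_\alpha\cap A_\beta$ is finite and is a locally constant function of
$(\alpha,\beta)$. For each $x\subseteq B$ fix $F(x)\in[-1,1]^\N$ with
$[F(x)]=T(x)$.

Let $Y$ consist of all $(\alpha,E,x)$ such that $x\subseteq A_\alpha$ and $E$ is
norming for $T$ on $A_\alpha$. Give $Y$ the topology obtained by identifying this
triple with $(\alpha,E,x,F(x))\in2^\N\times\wp(\N)^2\times[-1,1]^\N$. Declare
$(\alpha,E,x)$ and $(\beta,E',y)$ adjacent if
\begin{enumerate}
\item $\alpha\neq\beta$,
\item $x\cap A_\beta=y\cap A_\alpha$,
\item $|F(x)(k)-F(y)(k)|>3\eta$ for some $k\in E\cap E'$.
\end{enumerate}
The conjunction of these conditions is open.

\vskip 6pt
\noindent{\bf Claim:} \textit{There is no uncountable $H\subseteq Y$ of pairwise
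adjacent points.}
\vskip 6pt

\noindent\textit{Proof of the claim:}
Given such an $H$, let $z$ be the union of the third coordinates of its members.
Let $(\alpha,E,x)\in H$. By (2) we have $z\cap A_\alpha=x$, so for $u\in E^*$,
$$|T_u(z)-T_u(x)|\leq|T_u|(B\setminus A_\alpha)\leq1-(1-\eta)=\eta.$$
Hence there is $l$ such that $|F(z)(k)-F(x)(k)|\leq3\eta/2$ for all
$k\in E\setminus l$. Uncountably many members of $H$ share the same $l$. Among
them there are distinct $(\alpha,E,x)$ and $(\beta,E',y)$ with
$|F(x)(k)-F(y)(k)|\leq\eta$ for all $k<l$. They violate (3), which proves the
claim.

\vskip 6pt
By OCA, $Y=\bigcup_mY_m$, where no $Y_m$ contains adjacent points. A \emph{type}
is a triple $\tau=(m,n,a)$ with $m,n\in\N$ and $a\subseteq n$. Say that
$(\alpha,E)$ has type $\tau$ if $a\subseteq A_\alpha$ and
$\{x:(\alpha,E,x)\in Y_m\}$ is dense in the open subset
$\{x\subseteq A_\alpha:x\cap n=a\}$ of $\wp(A_\alpha)$. Put
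$$W(\tau,k)=\{\alpha:(\alpha,E)\text{ has type }\tau
\text{ for some }E\text{ containing }k\}.$$
There are only countably many such sets. So we can fix $\alpha\in2^\N$ such that
none of them is equal to $\{\alpha\}$. Let $A=A_\alpha$.

For each type $\tau=(m,n,a)$ we define a finitary map $g_\tau$ on $\wp(A)$.
Suppose that $k$ is such that $\alpha\in W(\tau,k)$. Choose $(\beta,E')$ of type
$\tau$ with $\beta\neq\alpha$ and $k\in E'$. If $w\subseteq A_\alpha\cap A_\beta$
and $w\cap n=a$, then
$$\{y\subseteq A_\beta:y\cap n=a,\ y\cap A_\alpha=w\}$$
is open in $\wp(A_\beta)$ and contains $w$. So it has an element $y_w$ with
$(\beta,E',y_w)\in Y_m$. If $x\subseteq A$ and $x\cap n=a$, then $w=x\cap A_\beta$
is as above, since $a\subseteq A_\beta$, and we put
$$g_\tau(x)(k)=F(y_{x\cap A_\beta})(k).$$
In all remaining cases put $g_\tau(x)(k)=0$.

Let $E$ be norming for $T$ on $A$. The sets $P_m=\{x:(\alpha,E,x)\in Y_m\}$ cover
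$\wp(A)$. Thus for comeagre many $x$ there is $m$ such that $x$ belongs both to
$P_m$ and to the interior of its closure. For such an $x$ there is $n$ such that
$(\alpha,E)$ has type $\tau=(m,n,x\cap n)$. Let $k\in E$. Then
$\alpha\in W(\tau,k)$. The point $(\alpha,E,x)$ and the point
$(\beta,E',y_{x\cap A_\beta})$ used to define $g_\tau(x)(k)$ are both in $Y_m$ and
satisfy (1) and (2). So (3) fails, which gives
$|F(x)(k)-g_\tau(x)(k)|\leq3\eta$. Therefore the family of all $g_\tau$ predicts
$T$ on $E$.
\end{proof}

\begin{theorem}\label{lifting}
Assume OCA. Let $T:\ell_\infty\to\ell_\infty/c_0$ be an operator vanishing on
$c_0$, and let $(s_n)$ be pairwise disjoint nonempty finite subsets of $\N$. Then
there are an infinite $L\subseteq\N$ and a locally finite matrix $M$ such that
$T(f)=M(f)$ for every $f\in\ell_\infty$ supported in $\bigcup_{n\in L}s_n$.
\end{theorem}

\begin{proof}
Let $S:\ell_\infty\to\ell_\infty/c_0$ be any operator, not necessarily vanishing
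on $c_0$, and let $B$ be a block set. There are a block set $C\subseteq B$ and a
matrix $M$ with
$$\|S-M\|_C\leq(1-\eta/16)\|S\|_B.$$
This is clear if $\|S\|_B=0$. Otherwise apply Lemmas \ref{colouring} and
\ref{reduction} to $S/\|S\|_B$. We use this first for $T$ and $B$, then for $T-M$
and $C$, and so on. A finite sum of matrices is a matrix, so after $n$ steps we
have a block set $C\subseteq B$ and a matrix $M$ with
$\|T-M\|_C\leq(1-\eta/16)^n\|T\|$. Now Lemma \ref{exact} applies.
\end{proof}

We turn to statement (a), from which (b)--(d) were deduced in the introduction.

\begin{theorem}\label{main}
Assume OCA. For every operator
$T:\ell_\infty(\ell_\infty/c_0)\to\ell_\infty/c_0$ there is an infinite
$L\subseteq\N$ such that $\lim_m\|T|X_m(L)\|=0$. In particular, $T$ is not an
isomorphic embedding.
\end{theorem}

\begin{proof}
Define $Q:\ell_\infty(\N\times\N)\to\ell_\infty(\ell_\infty/c_0)$ by
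$Q(f)=([f(i,\cdot)])_i$. Identify $\N\times\N$ with $\N$ and apply Theorem
\ref{lifting} to $TQ$ and $s_n=\{(i,n):i\leq n\}$. We get $L$ and a locally finite
$M=(\nu_k)$ which agrees with $TQ$ on $\ell_\infty(B)$, where
$B=\bigcup_{n\in L}s_n$.

Put $B_m=B\setminus(m\times\N)$. Each vertical section of $B$ is cofinite in $L$.
So each element of $X_m(L)$ is the image under $Q$ of an element of
$\ell_\infty(B_m)$ of the same norm. It is therefore enough to show that the
nonincreasing sequence $\|M\|_{B_m}$ tends to $0$.

Suppose that all its terms exceed some $\delta>0$. By (\ref{norm}) there are
$k_0<k_1<\dots$ with $|\nu_{k_m}|(B_m)>\delta$. The set
$A=\bigcup_m(B_m\cap\operatorname{supp}\nu_{k_m})$ satisfies $\|M\|_A\geq\delta$,
again by (\ref{norm}). But $A\subseteq B$ has finite vertical sections, so $Q$
vanishes on $\ell_\infty(A)$ and $\|M\|_A=\|TQ\|_A=0$, a contradiction.
\end{proof}

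\begin{corollary}\label{trivial}
Assume OCA and let $T:\ell_\infty/c_0\to\ell_\infty/c_0$ be an isomorphic
embedding. For every infinite $A\subseteq\N$ there are an infinite
$L\subseteq A$, an injection $\sigma:L\to\N$ and a real $r\neq0$ such that
whenever $f\in\ell_\infty(L)$ and $T([f])=[g]$, we have
$$\|[g]\|=|r|\,\|[f]\|\qquad\text{and}\qquad g\circ\sigma-rf\in c_0(L).$$
In particular, $T$ is somewhere trivial in the sense of \cite{automorphisms}, and
its range contains an isometric copy of $\ell_\infty/c_0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{lifting} to $f\mapsto T([f])$ and the singletons of $A$,
obtaining an infinite $L\subseteq A$ and a locally finite $(\nu_k)$. Let
$b_i=(\nu_k(\{i\}))_k$ be the $i$-th column, and choose $\sigma(i)$ with
$|b_i(\sigma(i))|=\|b_i\|_\infty$. By local finiteness we can shrink $L$ so that
the $b_i$, $i\in L$, have disjoint supports and $b_i(\sigma(i))$ converges along
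$L$ to some $r$. Now $T([f])=[\sum_{i\in L}f(i)b_i]$ for $f\in\ell_\infty(L)$, and
both formulas follow. Since $T$ is injective, $r\neq0$. After removing from $L$
the finitely many $i$ with $b_i=0$, the map $\sigma$ is injective.
\end{proof}

\begin{corollary}
Assume OCA. If $(\bigoplus_nX_n)_{\ell_\infty}$ embeds isomorphically into
$\ell_\infty/c_0$, then only finitely many $X_n$ contain an isomorphic copy of
$\ell_\infty/c_0$.
\end{corollary}

\begin{proof}
Let $J$ be the embedding. If $X_n$ contains an isomorphic copy of
$\ell_\infty/c_0$, then $J[X_n]$ contains an isometric one by Corollary
\ref{trivial}. So there is $U_n:\ell_\infty/c_0\to X_n$ with
$\|J\|^{-1}\|x\|\leq\|U_n(x)\|\leq\|J^{-1}\|\,\|x\|$. Infinitely many such $U_n$
would give an isomorphic embedding of $\ell_\infty(\ell_\infty/c_0)$ into
$(\bigoplus_nX_n)_{\ell_\infty}$, contrary to Theorem \ref{main}.
\end{proof}

\begin{theorem}\label{ideals}
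Assume OCA and let $\I$ be a proper analytic ideal on $\N$ containing the finite
sets. Then $\ell_\infty/c_{0,\I}$ embeds isomorphically into $\ell_\infty/c_0$ if
and only if $\I=\{A:A\cap D\text{ is finite}\}$ for some infinite
$D\subseteq\N$.
\end{theorem}

\begin{proof}
For an ideal of this form the quotient is $\ell_\infty(D)/c_0(D)$. Conversely,
composing an embedding with the quotient map gives an operator
$T:\ell_\infty\to\ell_\infty/c_0$ vanishing on $c_0$ and a number $\delta>0$ such
that
\begin{equation}\label{gap}
\|T\|_A=0\ \text{ for }A\in\I,\qquad\|T\|_A\geq3\delta\ \text{ for }A\notin\I.
\end{equation}
Let $\K$ consist of all $B\subseteq\N$ for which there is $D\subseteq B$ such that
$B\setminus D\in\I$ and no infinite subset of $D$ is in $\I$. This is a
$\mathbf\Sigma^1_2$ ideal containing the finite sets. We have to prove that
$\N\in\K$.

\vskip 6pt
\noindent{\bf Claim:} \textit{For every choice of $(s_n)$, some block set belongs
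to $\K$.}
\vskip 6pt

\noindent\textit{Proof of the claim:}
By Theorem \ref{lifting} there are a block set $B$ and a locally finite
$M=(\nu_k)$ with $\|T-M\|_B=0$. For finite $w\subseteq B$ put
$\varphi(w)=\max_k|\nu_k|(w)$, and let $D=\{n\in B:\varphi(\{n\})\geq\delta\}$. If
$A\subseteq D$ is infinite, then $|\nu_k|(A)\geq\delta$ for infinitely many $k$,
because the rows are finitely supported. So $A\notin\I$ by (\ref{norm}) and
(\ref{gap}).

Suppose that $B\setminus D\notin\I$. Then, by the same two formulas, every
cofinite subset of $B\setminus D$ includes a finite $w$ with
$\varphi(w)\geq\delta$. A minimal such $w$ has $\varphi(w)<2\delta$. Using local
finiteness, choose recursively finite sets $w_i\subseteq B\setminus D$ such that
$\delta\leq\varphi(w_i)<2\delta$ and the support of each row meets at most one of
them. Their union $A$ satisfies $\delta\leq\|T\|_A\leq2\delta$ by (\ref{norm}).
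This contradicts (\ref{gap}) and proves the claim.

\vskip 6pt
Assume that $\N\notin\K$. By Sierpi\'nski's theorem (see \cite{kechris}), every
$\mathbf\Sigma^1_2$ set is a union of $\omega_1$ Borel sets. The ideal generated by
a Borel family is analytic, so $\K=\bigcup_{\xi<\omega_1}\K_\xi$ for some proper
analytic ideals $\K_\xi$ containing the finite sets. These ideals have the Baire
property. So by the theorem of Jalali-Naini and Talagrand \cite{talagrand}, for
each $\xi$ there is a partition $\Pi_\xi$ of $\N$ into finite intervals such that
no member of $\K_\xi$ includes infinitely many of them. Since
$\mathfrak b>\omega_1$, there is a partition $(s_n)$ of $\N$ into finite intervals
such that, for each $\xi$, all but finitely many $s_n$ include an interval of
$\Pi_\xi$ (see Theorem 2.10 of \cite{blass}). For this sequence no block set
belongs to $\K$, which contradicts the claim.
\end{proof}

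\section{An embedding of $\ell_\infty(c_0(\omega_2))$}

Let $\ell_\infty^c(\kappa)$ be the space of countably supported bounded functions
on $\kappa$. Koszmider and Rojek (Proposition 3.1 of \cite{rojek}) used a coherent
family of functions to embed $\ell_\infty^c(\omega_1)$ isometrically into
$\ell_\infty/c_0$ in ZFC. A long chain allows one to carry this idea to
$\omega_2$.

\begin{theorem}\label{positive}
If $\wp(\N)/Fin$ has a strictly increasing chain of length $\omega_2$, then
$\ell_\infty^c(\omega_2)$ and $\ell_\infty(c_0(\omega_2))$ embed isometrically
into $\ell_\infty/c_0$. In particular, this is so under OCA.
\end{theorem}

\begin{proof}
If $\mathfrak b>\omega_1$, there is an $\omega_2$-sequence in $\N^\N$ which is
strictly increasing under eventual domination, and the sets below the graphs form
a chain as required. Also $\ell_\infty(c_0(\omega_2))$ is a subspace of
$\ell_\infty^c(\N\times\omega_2)\equiv\ell_\infty^c(\omega_2)$. So it suffices to
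embed $\ell_\infty^c(\omega_2)$, given representatives
$(C_\gamma)_{\gamma<\omega_2}$ of a chain. We may assume that $C_0=\emptyset$.

Identify partial functions with their graphs, and write
$f^X=f\cap(\N\times X)$. For each countable $X\subseteq\omega_2$ we will construct
a partial function $f_X$ from $\N$ into $X$ so that
\begin{enumerate}
\item each $\alpha\in X$ has infinite preimage under $f_X$,
\item $(f_Y)^X=^*f_X$ whenever $X\subseteq Y$,
\item for each $\gamma<\omega_2$, all but finitely many $(k,\alpha)\in f_X$
satisfy $\alpha<\gamma\Leftrightarrow k\in C_\gamma$.
\end{enumerate}
The embedding then sends $x$ to $[x\circ f_X]$, where $X$ includes the support of
$x$ and $x\circ f_X$ is extended by zero. It is well defined and linear by (2),
and isometric by (1).

We define $f_X$ for $X\subseteq\delta$ by recursion on $\delta<\omega_2$, starting
with $f_\emptyset=\emptyset$. If $\delta\in X\subseteq\delta+1$, put
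$$f_X=(f_{X\cap\delta}|C_\delta)\cup
\big((C_{\delta+1}\setminus C_\delta)\times\{\delta\}\big).$$
By (3) the restriction removes only finitely many pairs, and (1)--(3) are
preserved. At limits of uncountable cofinality there are no new countable sets.

So let $0=\delta_0<\delta_1<\dots$ converge to $\delta$. Choose pairwise disjoint
$D_n\subseteq C_\delta$ with $D_n=^*C_{\delta_{n+1}}\setminus C_{\delta_n}$, and put
$\Omega=\bigcup_nD_n\times[\delta_n,\delta_{n+1})$. By (3), $f_X\subseteq^*\Omega$
whenever $X$ is bounded in $\delta$. Write $\delta$ as the union of a
nondecreasing sequence $(X_\xi)_{\xi<\omega_1}$ of countable sets. We construct
partial functions $g_\xi\subseteq\Omega\cap(\N\times X_\xi)$ with
$$(g_\xi)^{X_\zeta}=^*g_\zeta\quad(\zeta<\xi),\qquad
(g_\xi)^{\delta_n}=^*f_{X_\xi\cap\delta_n}\quad(n\in\N).$$

At step $\xi$, list as $(h_i,Y_i)_{i\in\N}$ the pairs $(g_\zeta,X_\zeta)$ for
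$\zeta<\xi$ and the pairs $(f_{X_\xi\cap\delta_n}\cap\Omega,X_\xi\cap\delta_n)$ for
$n\in\N$. The inductive hypotheses give $(h_i)^{Y_j}=^*(h_j)^{Y_i}$. They also
imply that $h_i$ and $h_j$ agree at all but finitely many points of their common
domain. For pairs of different kinds, note here that such a point $k$ lies in
$D_0\cup\dots\cup D_{n-1}$, so $g_\zeta(k)<\delta_n$. Put
$Y_i'=Y_i\setminus\bigcup_{j<i}Y_j$ and $h_i'=(h_i)^{Y_i'}$. The $h_i'$ have
disjoint ranges, so their domains are almost disjoint. Let $g_\xi(k)=h_i'(k)$ for
the least $i$ for which this is defined. Then $(g_\xi)^{Y_i'}=^*h_i'$, and
therefore
$$(g_\xi)^{Y_i}=^*\bigcup_{j\leq i}(h_j')^{Y_i}
=^*\bigcup_{j\leq i}(h_i)^{Y_j'}=h_i,$$
as needed.

For a countable $X$ unbounded in $\delta$, choose $\xi$ with $X\subseteq X_\xi$
and put $f_X=(g_\xi)^X$. For bounded $X$ this equality already holds modulo a
finite set. This gives (2), and (1) follows from (2) applied to singletons.
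Condition (3) holds for $\gamma\geq\delta$ since the domain of $f_X$ is included
in $C_\delta$. Let $\gamma\leq\delta_n$. The pairs $(k,\alpha)\in f_X$ with
$\alpha<\delta_n$ are covered by the inductive hypothesis. For the others, $k$ is
outside $D_0\cup\dots\cup D_{n-1}$, and this set almost includes $C_\gamma$. So
(3) holds as well.
\end{proof}

Since PFA implies $\cc=\omega_2$, Theorems \ref{main} and \ref{positive} show that
under PFA the space $\ell_\infty/c_0$ contains $\ell_\infty(c_0(\cc))$
isometrically but contains no isomorphic copy of $\ell_\infty(\ell_\infty/c_0)$.

\begin{thebibliography}{99}

\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{universal} C. Brech and P. Koszmider, \emph{On universal Banach spaces of
density continuum}, Israel J. Math. 190 (2012), 93--110.

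\bibitem{sums} C. Brech and P. Koszmider, \emph{$\ell_\infty$-sums and the Banach
space $\ell_\infty/c_0$}, Fund. Math. 224 (2014), 175--185.

\bibitem{dow} A. Dow, \emph{PFA and complemented subspaces of $\ell_\infty/c_0$},
J. Log. Anal. 8 (2016).

\bibitem{drewnowski} L. Drewnowski and J. W. Roberts, \emph{On the primariness of
the Banach space $\ell_\infty/c_0$}, Proc. Amer. Math. Soc. 112 (1991), 949--957.

\bibitem{farah} I. Farah, \emph{Analytic quotients: theory of liftings for
quotients over analytic ideals on the integers}, Mem. Amer. Math. Soc. 148 (2000),
no. 702.

\bibitem{kalton} N. J. Kalton and J. W. Roberts, \emph{Uniformly exhaustive
submeasures and nearly additive set functions}, Trans. Amer. Math. Soc. 278
(1983), 803--816.

\bibitem{kechris} A. S. Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem{automorphisms} P. Koszmider and C. Rodr\'\i guez-Porras, \emph{On
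automorphisms of the Banach space $\ell_\infty/c_0$}, Fund. Math. 235 (2016),
49--99; arXiv:1501.03466.

\bibitem{rojek} P. Koszmider and M. Rojek, \emph{Almost disjoint families and some
automorphic and injective properties of $\ell_\infty/c_0$}, arXiv:2509.22376.

\bibitem{krupski} M. Krupski and W. Marciszewski, \emph{Some remarks on
universality properties of $\ell_\infty/c_0$}, Colloq. Math. 128 (2012), 187--195.

\bibitem{talagrand} M. Talagrand, \emph{Compacts de fonctions mesurables et
filtres non mesurables}, Studia Math. 67 (1980), 13--43.

\bibitem{partition} S. Todorcevic, \emph{Partition problems in topology},
Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{stevo} S. Todorcevic, \emph{Embedding function spaces into
$\ell_\infty/c_0$}, J. Math. Anal. Appl. 384 (2011), 246--251.

\bibitem{velickovic} B. Veli\v ckovi\'c, \emph{OCA and automorphisms of
$\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. 49 (1993), 1--13.

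\end{thebibliography}

\end{document}
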